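\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\SLOCAL}{\ensuremath{\mathsf{SLOCAL}}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{On Derandomizing Local Distributed Algorithms, More Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari, Harris, and Kuhn showed that an $r$-round randomized \LOCAL\ algorithm for a locally checkable problem can be made deterministic, in $\Delta^{O(r)}+O(r\log^* n)$ or $r\cdot 2^{O(\sqrt{\log n})}$ rounds. Most of the work in the known proofs is done by an imported network decomposition algorithm. We give a short proof that imports none. The two main contributions are:
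\begin{itemize}
\item One four-step procedure that gives both bounds. It uses one coloring of a bounded-degree graph and one counting argument.
\item A short new proof of the later improvement to $r\cdot\operatorname{polylog} n$ rounds by Rozho\v{n} and Ghaffari. It runs the greedy hitting set algorithm on a fixed timetable.
\end{itemize}
\end{abstract}

\section{Introduction and Related Work}\label{sec:intro}

For three decades, the randomized distributed algorithms for problems such as maximal independent set were far faster than the deterministic ones. Barenboim and Elkin~\cite[Open Problem 11.1]{BE13} asked for a general way to remove randomness. Ghaffari, Harris, and Kuhn~\cite{GHK18} supplied one, and the subject of this paper is the proof of their theorem. The theorem involves two models.

\paragraph{The \textsf{LOCAL} Model:} The nodes of an $n$-node graph $G=(V,E)$ have distinct $O(\log n)$-bit identifiers. In each synchronous round they exchange messages with their neighbors. Message size and local computation are unrestricted, and the cost is the number of rounds~\cite{Lin92}.

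\paragraph{The \textsf{SLOCAL} Model:} Here the nodes are processed one at a time~\cite{GKM17}. In an algorithm of \emph{locality} $r$, the current node reads everything within distance $r$, including what earlier nodes have stored there. It then writes its own output and memory. The result must be correct for every processing order.

\subsection{Our Contributions, Part I: The Derandomization Theorem}

We prove the following theorem from first principles. Las Vegas algorithms are defined in Section~\ref{sec:model}; they cover randomized algorithms for locally checkable problems.

\begin{theorem}[{Derandomization~\cite[Theorem 1.1]{GHK18}}]\label{thm:main}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] A problem with an $r$-round Las Vegas \LOCAL\ algorithm has a deterministic \SLOCAL\ algorithm of locality $4r$.
\item[(b)] A deterministic \SLOCAL\ algorithm of locality $r$ can be simulated by a deterministic \LOCAL\ algorithm in $\Delta^{O(r)}+O(r\log^* n)$ rounds, where $\Delta$ bounds the degrees, and also in $r\cdot2^{O(\sqrt{\log n})}$ rounds.
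\end{enumerate}
\end{theorem}

Part (a) is the easy half. We keep the conditional expectation argument of \cite{GHK18}, arranged so that it does not need the composition lemma of \cite{GKM17}. The difficulty is in part (b), and so is our simplification. The usual proof obtains the first bound from a coloring algorithm and the second from a separate network decomposition algorithm (see also the survey~\cite{Roz24}). The relevant choices for the latter are as follows.

\begin{itemize}
\item The proof in \cite{GHK18} uses the algorithm of Panconesi and Srinivasan~\cite{PS96}. This refines the recursive clustering of Awerbuch et al.~\cite{AGLP89} by a mutual recursion between ruling sets and decompositions.

\item The standard simple choice today is the faster algorithm of Rozho\v{n} and Ghaffari~\cite{RG20}, or its variant~\cite{RHG23}. It has three nested loops, over colors, identifier bits and growth steps. Its analysis combines a ball-growing argument with three invariants, on identifiers, diameters and deleted nodes.

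\item Closest to our proof are the algorithms of Ghaffari~\cite{Gha19} and of Ghaffari and Portmann~\cite{GP19}, which also work with small messages. Each cluster selects a limited number of neighbors, and Linial's coloring takes the place of ruling sets. Since a cluster may be selected very often, the analysis in \cite{GP19} distinguishes low-degree, high-degree and marked clusters. New centers arise in two ways, which are counted separately, and the leftover clusters are then colored.
\end{itemize}

We take the recursive outline from \cite{AGLP89} and the selection of a few neighbors from \cite{Gha19,GP19}. Our change is that every center \emph{divides the centers that selected it into groups of bounded size}. Splitting a node in this way is an old device in distributed matching~\cite{HKP01}, and it appears in \cite[Section 4]{GHK18} for that purpose. Here it has three effects. There are no marked clusters. Progress follows from counting the groups. And one pass through one coloring does all the processing and all the merging. The two bounds in (b) are then two settings of the group size. The proof has no ruling sets, no ball growing and no deleted nodes.

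\subsection{Our Contributions, Part II: Two Extensions}

The same elementary tools give two further results, neither of which is needed for Theorem~\ref{thm:main}. The first is the stronger form in which the theorem is used today.

\begin{theorem}[cf.~\cite{RG20}]\label{thm:polylog}
A deterministic \SLOCAL\ algorithm of locality $r$ can be simulated by a deterministic \LOCAL\ algorithm in $O(r\log^7 n)$ rounds.
\end{theorem}

It was known that a small hitting set is enough for such a result~\cite[Section 7]{GHK18}, and that one can be found by rounding a fractional solution~\cite{FGGKR23,GGHIR23}. We show that the ordinary greedy algorithm finds one, if the nodes act in time slots determined by their identifiers. To our knowledge this argument is new. We do not optimize the exponent; much faster decompositions are known~\cite{GG24}.

The second result is the first of the two principal applications in \cite{GHK18}. The other application, to the Lov\'asz Local Lemma, is not treated here.

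\begin{theorem}[{\cite[Theorem 1.2]{GHK18}}]\label{thm:matching}
A maximal matching of an $n$-node hypergraph of rank $r$ and maximum degree $\Delta\ge2$ can be computed deterministically in $O(r^2\log(n\Delta)\log n\log^4\Delta)$ rounds.
\end{theorem}

For this theorem we claim no new idea. The proof is a self-contained special case of the rounding method of \cite{GK21,FGGKR23}.

\subsection{Organization of the Paper}
Section~\ref{sec:model} contains the definitions and, for completeness, a proof of Linial's coloring lemma. Section~\ref{sec:basic} proves Theorem~\ref{thm:main}. Sections~\ref{sec:polylog} and~\ref{sec:matching} prove the two extensions.

\section{Model and Definitions}\label{sec:model}

\paragraph{Notation:} Logarithms are to base $2$. We write $B(v,\rho)$ for the set of nodes within distance $\rho$ of $v$ in $G$. All nodes keep forwarding messages, so $v$ can communicate with this ball in $\rho$ rounds. Identifiers have $b=O(\log n)$ bits, and hence $n\le2^b$. The nodes know $b$. For bounds involving $\Delta$, they also know this upper bound $\Delta\ge2$ on the degrees.

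\paragraph{Las Vegas Algorithms:} We use the definition of \cite{GHK18}. Each node has an independent random string, its \emph{seed}. In an $r$-round \emph{Las Vegas algorithm}, node $v$ computes an output and a flag $F_v\in\{0,1\}$ from the initial states and seeds in $B(v,r)$. The outputs must form a solution whenever all flags are $0$, and $\sum_v\E[F_v]<1$ must hold.

Suppose that a problem can be checked in $c$ rounds, and that an $r$-round algorithm for it fails with probability less than $1/n$. Letting $F_v$ indicate that the check fails at $v$ gives a Las Vegas algorithm with $r+c$ rounds.

\paragraph{Slots and Coloring:} All symmetry breaking comes from one classical set system~\cite{KS64}.

\begin{lemma}\label{lem:slots}
Let $Q,\beta$ be positive integers. For some $p\le4Q\beta$, there is a set of $p^2$ \emph{slots}, and a set $T_a$ of $p$ slots for each $\beta$-bit string $a$, such that $|T_a\cap T_{a'}|<p/(2Q)$ whenever $a\ne a'$.
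\end{lemma}
\begin{proof}
Take a prime $p$ with $2Q\beta<p\le4Q\beta$. Let $T_a\subseteq\mathbb F_p^2$ be the graph of the polynomial whose coefficients are the bits of $a$. Distinct polynomials of degree less than $\beta$ agree at fewer than $\beta$ points.
\end{proof}

For a set $A$ of strings, say that $a\in A$ is \emph{alone in $A$} at slot $t$ if $a$ is the only member of $A$ with $t\in T_a$. By the lemma,
\begin{equation}\label{eq:alone}
\text{if $|A|\le Q$, then every $a\in A$ is alone in $A$ at more than $p/2$ slots.}
\end{equation}

\begin{lemma}[Linial~\cite{Lin92}]\label{lem:linial}
A graph with $\beta$-bit identifiers and all degrees less than $Q$ can be properly colored with $O(Q^4)$ colors in $O(1+\log^*\beta)$ rounds.
\end{lemma}
\begin{proof}
Start with the identifiers as colors. In one round, each node replaces its color by a slot at which that color is alone among the colors of its closed neighborhood. The coloring stays proper, and the color length changes from $\beta$ to $\lceil\log p^2\rceil\le5+2\log Q+2\log\beta$. This is at most $5\log\beta$ as long as $\beta>\max\{Q,32\}$. So after $O(\log^*\beta)$ rounds the length is $O(Q)$, and one more round leaves $O(Q^4)$ colors.
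\end{proof}

\section{Basic Derandomization}\label{sec:basic}

We first remove the randomness, and then the sequential order.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Given values for some of the seeds, let $\Phi_w$ be the expectation of $F_w$ over the others, and let $\Phi=\sum_w\Phi_w$. Initially $\Phi<1$. Fixing the seed of $u$ affects only the terms with $w\in B(u,r)$, and on average it leaves their sum unchanged. So some value of this seed does not increase $\Phi$. Such a value can be found from the initial states and the fixed seeds in $B(u,2r)$.\footnote{If each node fixes just its own seed in this way, we get the locality-$2r$ statement of \cite[Theorem 3.1]{GHK18}.}

When $v$ is processed, it fixes in this way, one after another, all seeds in $B(v,r)$ that are still free. It stores them in its own memory and computes its output. For this it needs the fixed seeds in $B(v,3r)$, all of which are stored in $B(v,4r)$. In the end every seed is fixed and $\sum_wF_w=\Phi<1$, so all flags are $0$.
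\end{proof}

Now fix an \SLOCAL\ algorithm of locality $r$. We maintain a set $S\subseteq V$ of \emph{centers} and a \emph{radius} $\rho$. Every unprocessed node $v$ is \emph{owned} by one center $s$ with $B(v,r)\subseteq B(s,\rho)$. At the start $S=V$, $\rho=r$, and each node owns itself.

A center $s$ can \emph{execute} in $O(\rho)$ rounds: it collects $B(s,\rho)$, processes its own nodes one after another, and sends them the results. Centers more than $2\rho$ apart may execute simultaneously. Their balls are disjoint, so the effect is that of a sequential run.

Call a center $s$ \emph{light} if $B(s,2\rho)$ contains fewer than $q$ centers, and \emph{heavy} otherwise. Here $q\ge2$ is an integer parameter. One \emph{phase} consists of the following steps.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\begin{enumerate}
\item Each center $s$ \emph{names} centers in $B(s,2\rho)$: all of them (including itself) if it is light, and exactly $q$ of them if it is heavy.
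\item Each center divides the centers that named it into \emph{groups} of size $q$ and at most one smaller group. Two centers are \emph{mates} if they share a group.
\item Color the centers so that mates get different colors.
\item Go through the colors. On its turn, a light center executes and retires. A heavy center \emph{survives} if none of its mates has survived so far. Otherwise it hands its nodes to a surviving mate and retires.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:phase}
A phase takes $O(\rho(q^8+\log^*n))$ rounds, and centers that execute simultaneously are more than $2\rho$ apart. At most $2|S|/q$ centers survive, and they own all unprocessed nodes with radius $5\rho$.
\end{lemma}
\begin{proof}
A center lies in at most $q$ groups. So it has fewer than $q^2$ mates, all within distance $4\rho$. Lemma~\ref{lem:linial} therefore gives $O(q^8)$ colors in $O(\rho\log^*n)$ rounds, and each color takes $O(\rho)$ rounds in step~4. A node changes its owner at most once, to a mate of the old owner, so the radius $5\rho$ suffices afterwards.

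Let $s$ and $s'$ be distinct light centers within distance $2\rho$. Both name $s$. All centers that name $s$ lie in $B(s,2\rho)$, so there are fewer than $q$ of them and they form a single group. Thus $s$ and $s'$ are mates, and they execute at different times.

At most $q|S|$ names are given in total. Hence there are at most $|S|$ groups of size $q$, and at most $|S|$ smaller ones. Each survivor lies in $q$ groups, and no group contains two survivors. So there are at most $2|S|/q$ survivors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Once no center is left, all nodes have been processed as in a sequential run, and so the outputs are correct.

For the first bound take $q=\Delta^{2r+1}$. Every ball of radius $2r$ has fewer than $q$ nodes, so all centers are light and one phase suffices. It takes $O(r(q^8+\log^*n))=\Delta^{O(r)}+O(r\log^*n)$ rounds.\footnote{Beyond the statement of their Theorem 1.1, the authors of \cite{GHK18} sharpen this to $O(r(D+\log^*n))$, where $D$ is the maximum degree of $G^{2r}$. That bound comes from letting the nodes execute in the order of a $(D+1)$-coloring of $G^{2r}$, which can be computed in $O(D+\log^*n)$ rounds on that graph~\cite{BEK14}.}

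For the second bound take $k=\lfloor\sqrt b\rfloor+1$ and $q=2^{k+1}$. After $k$ phases, the number of centers is at most $2^b\cdot2^{-k^2}<1$. The radius grows by a factor of $5$ per phase, so the total time is $O(r\,5^k(q^8+\log^*n))=r\cdot2^{O(\sqrt{\log n})}$.
\end{proof}

This completes the proof of the derandomization theorem.

\section{Derandomization with Polylogarithmic Overhead}\label{sec:polylog}

In this section $Q=8(b+1)$, and $T_u$ is the set of slots that Lemma~\ref{lem:slots} assigns to the identifier of $u$. There are $p^2=O(b^4)$ slots. We use them as a timetable, as is done in radio networks~\cite{CF94}, to imitate the greedy hitting set algorithm and its classical analysis~\cite{Lov75}.

\begin{lemma}\label{lem:hit}
Let $S\subseteq V$, and suppose that some nodes $v$ each hold a set $A_v\subseteq S\cap B(v,\rho)$ of size $Q$. In $O(\rho b^5)$ rounds one can compute a set $S'\subseteq S$ that meets every $A_v$ and has $|S'|\le|S|/2$.
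\end{lemma}
\begin{proof}
Start with $S'=\emptyset$, and call $A_v$ \emph{open} while it is disjoint from $S'$. Equal sets held by different nodes are counted separately. For $m=2^b,2^{b-1},\dots,1$, sweep through the slots, spending $O(\rho)$ rounds on the following rule at each:
\begin{quote}
Every open set in which some element is alone at this slot votes for that element. Every element that gets at least $m$ votes at this slot joins $S'$.
\end{quote}
Suppose that $u$ lies in $h>0$ open sets after sweep $m$. By \eqref{eq:alone}, each of them voted for $u$ more than $p/2$ times in this sweep. But $u$ did not join $S'$, so it got at most $m-1$ votes at each of its $p$ slots. Hence $h\le2(m-1)$. In particular, no set is open after the last sweep.

It follows that, when sweep $m$ starts, every element lies in at most $4m$ open sets. (For the first sweep this holds because $n\le2^b$.) So at most $4m|S|/Q$ sets are open then. Each element that joins $S'$ closes the at least $m$ sets that have just voted for it, and no set is counted twice. Thus at most $4|S|/Q$ elements join in each of the $b+1$ sweeps, which is at most $|S|/2$ in total.
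\end{proof}

We now form nested sets of centers, in which a center that lasts longer reaches farther. This is the pattern of the randomized decomposition of Linial and Saks~\cite{LS93}; see also \cite{GGHIR23}.

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Let $S_0=V$. For $j=0,\dots,b$, put $N_j(v)=S_j\cap B(v,(j+1)r)$. Every $v$ with $|N_j(v)|\ge Q$ chooses a subset $A_v\subseteq N_j(v)$ of size $Q$, and Lemma~\ref{lem:hit} gives a set $S_{j+1}\subseteq S_j$ that meets all these subsets. This takes $O(rb^7)$ rounds in total. The size at least halves each time, so $S_{b+1}=\emptyset$.

Each node $v$ takes the largest $j$ for which $B(v,jr)$ meets $S_j$, and picks an owner $s(v)$ in this intersection. Such a $j$ exists because $v\in S_0$. By maximality $S_{j+1}$ misses $N_j(v)$, and therefore $|N_j(v)|<Q$. By \eqref{eq:alone}, $v$ can pick a slot $t$ at which $s(v)$ is alone in $N_j(v)$. We call $(j,t)$ the \emph{turn} of $v$.

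Suppose that $v$ and $w$ have the same turn $(j,t)$ and are within distance $r$. Then $s(w)\in N_j(v)$ and $t\in T_{s(w)}$, so $s(w)=s(v)$.

Now go through the $O(b^5)$ turns. At each turn, every owner processes those of its nodes that have this turn, in $O(rb)$ rounds. Nodes processed simultaneously by different owners are more than $r$ apart, so neither reads the other's memory. The effect is that of a sequential run.
\end{proof}

\section{Hypergraph Maximal Matching}\label{sec:matching}

Here $r\le n$ is the rank, and two nodes can communicate if they lie in a common hyperedge. The varying potential below is that of Faour et al.~\cite{FGGKR23}. The choice of slots is a weighted form of one step of Kuhn's defective coloring~\cite{Kuh09,KS18}.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Discard repeated hyperedges, so that we may assume $\Delta\le n^r$. The line graph $L$ has degrees less than $r\Delta$ and identifiers of $O(rb)$ bits, and one round on it costs $O(1)$ rounds. Let $k=\lceil\log(r\Delta)\rceil+1$. By Lemma~\ref{lem:linial}, color $L$ properly with $O(k)$-bit strings in $O(\log^*n)$ rounds. Apply Lemma~\ref{lem:slots} to these strings with $Q=k$. There are $O(k^4)$ slots, and we write $T_v$ for those of the color of $v$.

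Suppose that $m$ nodes of $L$ remain. Let $w_v$ be the least power of two exceeding the current degree of $v$, and set $x_v=1/(2w_v)\ge2^{-k}$. Define
\[
U=\sum_vw_vx_v,\qquad c_{uv}=\min\{w_u,w_v\}\,x_ux_v,\qquad C=\sum_{uv\in E(L)}c_{uv}.
\]
Initially $U=m/2$. Also $c_{uv}\le(1/w_u+1/w_v)/8$, so $C\le m/8$. We perform $k$ steps such that $\Psi_i=U-(2-i/k)C$ is at least $m/4$ after step $i$. This holds for $i=0$.

In step $i$, let $c_{uv}$ and $C$ denote the values at the start of the step. Each $v$ with $0<x_v<1$ picks a slot $t\in T_v$ that minimizes the sum of $c_{uv}$ over its neighbors $u$ with $t\in T_u$. By averaging, this sum is at most $\frac1{2k}\sum_uc_{uv}$. So the edges whose ends pick the same slot have total cost at most $C/(2k)$.

Now go through the slots. At its chosen slot, $v$ replaces $x_v$ by $0$ or by $2x_v$, choosing an option that would not decrease $\Psi_i$ if $v$ were the only node to move. One exists because $\Psi_i$ is affine in $x_v$. The joint effect of simultaneous moves differs from the sum of their separate effects by at most $2c_{uv}$ for each edge $uv$ whose two ends move. So the step lowers $\Psi_i$ by at most $C/k$. Since $\Psi_i=\Psi_{i-1}+C/k$ at the start of the step, the claim follows.

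After $k$ steps every $x_v$ is $0$ or $1$, and $U-C\ge m/4$. Take the nodes with $x_v=1$, and for each edge between them drop an end of smallest weight. What is left is a matching $I$ of the hypergraph with $\sum_{v\in I}w_v\ge m/4$, and so $\sum_{v\in I}(\deg(v)+1)\ge m/8$. A hyperedge meets at most $r$ members of $I$. Adding $I$ to the output and deleting all hyperedges that meet it therefore deletes at least $m/(8r)$ hyperedges.

After $O(r\log(n\Delta))$ repetitions no hyperedge remains, and the matching is maximal. Each repetition takes $O(k^5)$ rounds. This is $O(r\log n\log^4\Delta)$, because $\log^5r=O(r)$ and $\log\Delta\le r\log n$.
\end{proof}

\begin{thebibliography}{GGHIR23}\small

\bibitem[AGLP89]{AGLP89} B.~Awerbuch, A.~V. Goldberg, M.~Luby, and S.~A. Plotkin. Network decomposition and locality in distributed computation. In \emph{FOCS}, 1989.

\bibitem[BE13]{BE13} L.~Barenboim and M.~Elkin. \emph{Distributed Graph Coloring: Fundamentals and Recent Developments}. Morgan \& Claypool, 2013.

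\bibitem[BEK14]{BEK14} L.~Barenboim, M.~Elkin, and F.~Kuhn. Distributed $(\Delta+1)$-coloring in linear (in $\Delta$) time. \emph{SIAM J. Comput.}, 43(1), 2014.

\bibitem[CF94]{CF94} I.~Chlamtac and A.~Farag\'o. Making transmission schedules immune to topology changes in multi-hop packet radio networks. \emph{IEEE/ACM Trans. Netw.}, 2(1), 1994.

\bibitem[FGGKR23]{FGGKR23} S.~Faour, M.~Ghaffari, C.~Grunau, F.~Kuhn, and V.~Rozho\v{n}. Local distributed rounding: Generalized to MIS, matching, set cover, and beyond. In \emph{SODA}, 2023. arXiv:2209.11651.

\bibitem[GG24]{GG24} M.~Ghaffari and C.~Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. In \emph{FOCS}, 2024. arXiv:2410.19516.

\bibitem[GGHIR23]{GGHIR23} M.~Ghaffari, C.~Grunau, B.~Haeupler, S.~Ilchi, and V.~Rozho\v{n}. Improved distributed network decomposition, hitting sets, and spanners, via derandomization. In \emph{SODA}, 2023. arXiv:2209.11669.

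\bibitem[Gha19]{Gha19} M.~Ghaffari. Distributed maximal independent set using small messages. In \emph{SODA}, 2019.

\bibitem[GHK18]{GHK18} M.~Ghaffari, D.~G. Harris, and F.~Kuhn. On derandomizing local distributed algorithms. In \emph{FOCS}, 2018. arXiv:1711.02194.

\bibitem[GK21]{GK21} M.~Ghaffari and F.~Kuhn. Deterministic distributed vertex coloring: Simpler, faster, and without network decomposition. In \emph{FOCS}, 2021.

\bibitem[GKM17]{GKM17} M.~Ghaffari, F.~Kuhn, and Y.~Maus. On the complexity of local distributed graph problems. In \emph{STOC}, 2017.

\bibitem[GP19]{GP19} M.~Ghaffari and J.~Portmann. Improved network decompositions using small messages with applications on MIS, neighborhood covers, and beyond. In \emph{DISC}, 2019. arXiv:1908.03500.

\bibitem[HKP01]{HKP01} M.~Ha\'n\'ckowiak, M.~Karo\'nski, and A.~Panconesi. On the distributed complexity of computing maximal matchings. \emph{SIAM J. Discrete Math.}, 15(1), 2001.

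\bibitem[KS64]{KS64} W.~H. Kautz and R.~C. Singleton. Nonrandom binary superimposed codes. \emph{IEEE Trans. Inf. Theory}, 10(4), 1964.

\bibitem[KS18]{KS18} K.~Kawarabayashi and G.~Schwartzman. Adapting local sequential algorithms to the distributed setting. In \emph{DISC}, 2018.

\bibitem[Kuh09]{Kuh09} F.~Kuhn. Weak graph colorings: Distributed algorithms and applications. In \emph{SPAA}, 2009.

\bibitem[Lin92]{Lin92} N.~Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 21(1), 1992.

\bibitem[Lov75]{Lov75} L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.}, 13(4), 1975.

\bibitem[LS93]{LS93} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13(4), 1993.

\bibitem[PS96]{PS96} A.~Panconesi and A.~Srinivasan. On the complexity of distributed network decomposition. \emph{J. Algorithms}, 20(2), 1996.

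\bibitem[RG20]{RG20} V.~Rozho\v{n} and M.~Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. In \emph{STOC}, 2020. arXiv:1907.10937.

\bibitem[RHG23]{RHG23} V.~Rozho\v{n} \textcircled{r} B.~Haeupler \textcircled{r} C.~Grunau. A simple deterministic distributed low-diameter clustering. In \emph{SOSA}, 2023. arXiv:2210.11784.

\bibitem[Roz24]{Roz24} V.~Rozho\v{n}. Invitation to local algorithms. arXiv:2406.19430, 2024.

\end{thebibliography}
\end{document}
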